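\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\mult}{\mathrm{mult}}

\title{Polar surfaces on weighted Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem that the global log
canonical threshold equals $1$ for a general member of each of the $90$
Reid--Fletcher families of Fano threefold hypersurfaces of anticanonical
degree at most $1$. The main step is to intersect a divisor with its
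derivative along a vector field.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Consider a Fano variety\footnote{The ground field is $\C$. The word
``general'' always refers to a dense Zariski open set.} $X$ with log
terminal singularities.

\begin{definition}
The global log canonical threshold $\lct(X)$ is the supremum of all
$\lambda$ such that $(X,\lambda H)$ is log canonical whenever
$H\equiv -K_X$ is an effective $\mathbb{Q}$-divisor.
\end{definition}

Lower bounds for this number have two standard uses. If $X$ has quotient
singularities, the bound $\lct(X)>\dim X/(\dim X+1)$ yields an orbifold
K\"ahler--Einstein metric (see \cite{Ti87}, \cite{DK01}). The stronger
bound $\lct(X)\geqslant 1$ is used to describe birational maps of
products of Fano varieties (see \cite{Pu05}, \cite{Ch08}).

Anticanonically embedded quasismooth Fano threefold hypersurfaces with
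terminal singularities form $95$ families (see \cite{IF00},
\cite{JK01b}), and $-K_X^3\leqslant 1$ in $90$ of them. Our aim is a new
proof of the main theorem of \cite{Ch08}.

\begin{theorem}[Cheltsov]
\label{theorem:main}
Suppose that $X\subset\PP(1,a_1,a_2,a_3,a_4)$ is a general quasismooth
hypersurface of degree $a_1+a_2+a_3+a_4$, that $X$ is terminal, and that
$-K_X^3\leqslant 1$. Then $\lct(X)=1$.
\end{theorem}

Some generality is necessary.

\begin{example}[\cite{Ch08}]
The hypersurface $w^2=t^3+z^9+y^{18}+x^{18}$ in $\PP(1,1,2,6,9)$ has
global log canonical threshold $17/18$.
\end{example}

The proof in \cite{Ch08}, which is the only one we know of, follows a
hypothetical non log canonical point through successive Kawamata blow
ups, with many separate cases. It depends on the analysis of the
singular points of these threefolds in \cite{CPR}, and on the
classifications of their elliptic fibrations and Halphen pencils. Kim,
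Okada and Won \cite{KOW18} streamlined parts of this method for
threefolds of higher codimension. Every quasismooth member of the $95$
families is now known to satisfy $\lct(X)\geqslant 1/2$ and to be
K-stable (see \cite{KOW23}, \cite{CO}), but these results do not give
Theorem~\ref{theorem:main}.

We proceed as follows. Let $D\sim -nK_X$ be a prime divisor such that
$(X,\frac1nD)$ is not log canonical at a point $P$, and order the weights
increasingly. Projecting away from the last coordinate, we show that
$n\geqslant a_4$. Differentiating the equation of $D$, we get a
\emph{polar surface} $D'\sim -(n+a_1+a_2)K_X$ that is almost as singular
as $D$. By Corti's inequality, the cycle $D\cdot D'$ has orbifold
multiplicity greater than $4n(n-1)$ at $P$, which is too large for its
degree. This argument treats smooth and singular points alike, except for
the centre of the projection, which one calculation settles in all
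families. No result on the birational geometry of $X$ is needed. The case
analysis that remains consists of a table with fourteen rows, one
application of Bertini's theorem, and one intersection computation shared
by three families.

The ingredients have the following sources. Polars are classical, and
differentiation is a familiar way to bound multiplicities (see, for
instance, \cite{EKL}). The local inequality is due to Corti \cite{Co00}.
Lemma~\ref{lemma:degree} is a standard use of connectedness (cf.\
\cite{CP02}), and Lemma~\ref{lemma:bezout} is a variant of an estimate of
Johnson and Koll\'ar \cite{JK01a}. Coordinate projections were used to
bound thresholds in \cite{ST}. Section~\ref{section:centre} uses the
weights of Kawamata's blow up \cite{Ka96} and the equations behind the
quadratic involutions of \cite{CPR}, and its inequality
\eqref{equation:k} is equivalent to one in \cite[Section~5]{Ch08}. From
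\cite{Ch08} we also take the reduction to prime divisors, the idea of
counting parameters when $n=1$, and the technique of the final
computation in Section~\ref{section:three}.

The argument is arranged as follows:
\begin{itemize}
\item Section~\ref{section:proof} contains the proof of
Theorem~\ref{theorem:main}, with four lemmas postponed;
\item Section~\ref{section:anticanonical} contains the proof of
Lemma~\ref{lemma:n-one};
\item Section~\ref{section:centre} contains the proofs of
Lemmas~\ref{lemma:transversal} and \ref{lemma:centre};
\item Section~\ref{section:three} contains the proof of
Lemma~\ref{lemma:three}.
\end{itemize}

\section{The proof of the theorem.}
\label{section:proof}

We begin with the general tools.

\begin{remark}
\label{remark:standard}
Let $V$ be a smooth variety, let $p\in V$, and let $\Delta$ be an
effective $\mathbb{Q}$-divisor on $V$. We use the following facts (see
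\cite{Ko97}, \cite{DK01} and \cite[Chapter~9]{La04} for (i)--(vi)).
\begin{itemize}
\item[(i)] A convex combination of log canonical boundaries, effective or
not, is log canonical. This also holds on singular varieties.
\item[(ii)] If $\mult_p\Delta\leqslant1$, then $(V,\Delta)$ is log
canonical at $p$.
\item[(iii)] Let $H\ni p$ be a smooth divisor that is not in the support
of $\Delta$. Then $(V,H+\Delta)$ is log canonical at $p$ if and only if
$(H,\Delta|_H)$ is.
\item[(iv)] In a family of polynomials $\phi$, log canonicity of
$(\C^N,\lambda\{\phi=0\})$ at the origin is a Zariski open condition. A
convergent power series satisfies this condition if its part of lowest
weight does, for some positive weights of the variables. For
quasihomogeneous $\phi$ it implies log canonicity everywhere.
\item[(v)] Let $\pi\colon V'\to V$ be a dominant morphism of smooth
varieties of the same dimension with ramification divisor $W$. If
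$(V,\Delta)$ is log canonical, then so is $(V',\pi^*\Delta-W)$.
\item[(vi)] If $V$ is projective and $-(K_V+\Delta)$ is ample, then the
locus where $(V,\Delta)$ is not Kawamata log terminal is connected.
\item[(vii)] If $\dim V=2$ and $\mathfrak{a}\subsetneq\mathcal{O}_{V,p}$
is an ideal of finite colength, then its Samuel multiplicity is at least
$4/\lct_p(\mathfrak{a})^2$ (see \cite{Co00}, \cite[Theorem~0.1]{dFEM}).
\end{itemize}
\end{remark}

\begin{lemma}
\label{lemma:degree}
Let $\phi\ne0$ be a polynomial of ordinary degree at most $2n$ on $\C^N$,
where $N\geqslant2$. If all its irreducible factors have multiplicity at
most $n$, then $(\C^N,\frac1n\{\phi=0\})$ is log canonical.
\end{lemma}

\begin{proof}
Assume that this fails at a point $p$. Restriction to a general plane
through $p$ preserves the hypotheses by Bertini's theorem, so by (iii) we
may take $N=2$. Let $\Delta$ be the closure in $\PP^2$ of
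$\frac{\lambda}{n}\{\phi=0\}$, where $\lambda$ is slightly less than $1$,
and let $L$ be the line at infinity. The coefficients of $\Delta$ are
less than $1$. So the locus where $(\PP^2,\Delta+L)$ is not Kawamata log
terminal is the union of $L$ and a finite set containing $p$. This
contradicts (vi), since $\deg(\Delta+L)<3$.
\end{proof}

Let $X$ be as in Theorem~\ref{theorem:main}, with
$a_1\leqslant a_2\leqslant a_3\leqslant a_4$. Put $a_0=1$ and
$d=a_1+a_2+a_3+a_4$, so that $-K_X^3=d/(a_1a_2a_3a_4)$. We write the
coordinates as $x_0,\ldots,x_4$ or as $x,y,z,t,w$, and call
quasihomogeneous polynomials \emph{forms}. Let $F$ be the equation of
$X$, and put $O=(0:0:0:0:1)$. As in \cite{Ch08}, the number of the family
in \cite[Table~5]{IF00} is denoted by $\gimel$; thus $\gimel\geqslant6$.

Here is what we need from this list. Its quadruples are those of Reid's
list of K3 surfaces (see \cite{IF00}), so a general hypersurface of
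degree $d$ in $\PP(a_1,a_2,a_3,a_4)$ is quasismooth. We have
$a_3\geqslant2$ and $d\geqslant3a_3$. In suitable coordinates, $X$ is of
one of three types, where $g$ and $h$ are general forms in $x,y,z,t$:
\begin{itemize}
\item[(I)] $d=2a_4$ and $F=w^2+h$;
\item[(II)] $d=2a_4+a_j$ with $j\in\{1,2,3\}$, and $F=w^2x_j+wg+h$; here
$a_2\geqslant2$ unless $\gimel=8$;
\item[(III)] $d=3a_4>3a_3$ and $F=w^3+wg+h$; here $a_1\geqslant3$ unless
$\gimel=19$.
\end{itemize}

In type (II) we put $s=x_j$ and $r=a_4$. We denote the other two of the
variables $y,z,t$ by $u,v$, and their weights by $a,b$. Then $r=a+b$, and
$\gcd(a,b)=1$ because $X$ has isolated singularities. Moreover,
\begin{equation}
\label{equation:divides}
\text{each of the numbers $a$, $b$ divides $d$ or $d-r$.}
\end{equation}
Indeed, quasismoothness of the K3 surface at the vertex of $u$ shows that
$d$ is congruent to $0$, $r$ or $a_j$ modulo $a$. In the last case $a$
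divides $2b$, so either $a=1$, or $a=2$ and $r$ is odd. The same applies
to $b$. It follows from \eqref{equation:divides} that
$F(0,0,0,t,w)\ne0$, which is clear in the other two types.

Put $R=\C[x,y,z,t,w]/(F)$ and $Y=\mathrm{Spec}\,R$. Since $Y$ is a
four-dimensional hypersurface that is smooth outside the origin, the ring
$R$ is factorial by Grothendieck's theorem. We write $\hat Z\subset Y$
for the cone over a subvariety or a cycle $Z$ on $X$.

The surface $x=0$ shows that $\lct(X)\leqslant1$. From now on we assume
that $\lct(X)<1$ and look for a contradiction. By (i), there is a prime
divisor $D$, defined by an irreducible form $f\in R$ of some degree $n$,
such that $(X,\frac1nD)$ is not log canonical at some point $P$.

Fix a point $p\in Y\setminus0$ over $P$. If $x_i(p)\ne0$, then near $p$
the cone $Y$ is the product of a disc and the slice $x_i=x_i(p)$. This
slice is a finite cover of an open subset of $X$, \'etale outside
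finitely many points. Hence neither $(Y,\frac1n\hat D)$ nor its
restriction to the slice is log canonical at $p$.

\begin{lemma}
\label{lemma:n-one}
We have $n\geqslant2$.
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:anticanonical}.
\end{proof}

In type (II), let $\bar g,\bar h\in\C[x,u,v]$ be obtained from $g,h$ by
setting $s=0$. Their degrees are $d-r$ and $d$. Let
$\Sigma\subset\PP(1,a,b)$ be the set of their common zeros.

\begin{lemma}
\label{lemma:transversal}
In type \textup{(II)}, the form $\bar h$ is irreducible. The set $\Sigma$
consists of $d(d-r)/(ab)$ smooth points of $\PP(1,a,b)$, and the curves
$\bar g=0$ and $\bar h=0$ meet transversally at them.
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:centre}.
\end{proof}

The point $O$ lies on $X$ only in type (II). If $a_3=a_4$, then $X$ is of
this type and has three points with $x=y=z=0$, any of which can serve as
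$O$. If $P$ is one of these three points, we choose the coordinates so
that $O=P$. So the next lemma excludes all three.

\begin{lemma}
\label{lemma:centre}
The points $P$ and $O$ are distinct.
\end{lemma}

\begin{proof}
This is also done in Section~\ref{section:centre}.
\end{proof}

Let $\pi$ denote both the projection $Y\to\C^4$ that forgets $w$ and the
induced map $X\dashrightarrow\PP(1,a_1,a_2,a_3)$. By
Lemma~\ref{lemma:centre} we have $\pi(p)\ne0$.

\begin{lemma}
\label{lemma:large-n}
The form $f$ does not lie in $\C[x,y,z,t]$. In particular,
$n\geqslant a_4$.
\end{lemma}

\begin{proof}
Assume that $f\in\C[x,y,z,t]$. Then $f$ is an irreducible polynomial, and
$x\nmid f$ since $n\geqslant2$.

First let $X$ be of type (III) with $a_1\geqslant3$. The restriction of
$f$ to the hyperplane $x=x(p)$ in $\C^4$ is a non-zero polynomial of
ordinary degree at most $n/3$. So $f$ vanishes at $\pi(p)$ to order at
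most $n/3$ along some line. A branch at $p$ of the preimage of this line
has degree at most $3$ over the line. Hence $\mult_p\hat D\leqslant n$,
contrary to (ii).

In all other cases we claim that the ramification divisor
$W=\{F_w=0\}\subset Y$ of $\pi$ is smooth at $p$ or misses $p$.
(Subscripts denote partial derivatives.) Let $p\in W$. We must show that
the differentials $\mathrm{d}F$ and $\mathrm{d}F_w$ are independent at
$p$. This is clear if $F_{ww}(p)\ne0$, because $\mathrm{d}F$ is non-zero
and does not involve $\mathrm{d}w$. So let $F_{ww}(p)=0$. In type (II) we
get $s=g=h=0$ at $p$, and there
$$
\mathrm{d}F=w^2\,\mathrm{d}s+w\,\mathrm{d}g+\mathrm{d}h,\qquad
\mathrm{d}F_w=2w\,\mathrm{d}s+\mathrm{d}g .
$$
These are independent, since $\mathrm{d}s,\mathrm{d}g,\mathrm{d}h$ are
independent by Lemma~\ref{lemma:transversal}. If $\gimel=19$, we get
$w=g=h=0$, $\mathrm{d}F=\mathrm{d}h$ and $\mathrm{d}F_w=\mathrm{d}g$ at
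$p$. Here $g$ and $h$ are general forms of degrees $8$ and $12$ on
$\PP(1,2,3,3)$. The surface $g=0$ is quasismooth outside the two points
$x=y=g_y=0$, and $h$ moves in a system without base points. So
$\mathrm{d}g$ and $\mathrm{d}h$ are independent by Bertini's theorem, and
the claim follows.

Thus $(Y,W)$ is log canonical at $p$. Since $n\geqslant2$,
Lemma~\ref{lemma:degree} applies to $f^2$, so $(Y,\frac2n\hat D-W)$ is
log canonical at $p$ by (v). The average of these two boundaries is
$\frac1n\hat D$, contrary to (i).
\end{proof}

The derivation
$$
\xi=F_w\frac{\partial}{\partial t}-F_t\frac{\partial}{\partial w}
$$
kills $F$, so it acts on $R$. It raises degrees by $d-a_3-a_4=a_1+a_2$.
Put $f'=\xi(f)$.

\begin{lemma}
\label{lemma:not-invariant}
The form $f'$ is not divisible by $f$.
\end{lemma}

\begin{proof}
Let $U\subset X$ be the chart $x=1$, and let $\psi=(y,z)\colon U\to\C^2$.
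We first check that $\psi$ has no two-dimensional fibres, and only
finitely many reducible or non-reduced ones.

Fix $(y_0,z_0)$. As $F$ varies, $G=F(1,y_0,z_0,t,w)$ runs through all
polynomials of weighted degree at most $d$. A reducible $G$ has an
irreducible factor of weighted degree at most $d/2<a_3+a_4$. Up to a
scalar, this factor is $t-\alpha$ or $w-q(t)$, where
$\deg q\leqslant m/2$ and $m=\lfloor d/a_3\rfloor\geqslant3$.
Divisibility by $t-\alpha$ imposes at least $3$ conditions and involves
one parameter. Divisibility by $w-q(t)$ imposes at least $m+1$ conditions
and involves $\lfloor m/2\rfloor+1$ parameters. So reducible polynomials
have codimension at least $2$, while $G=0$ has codimension greater than
$2$. As $F$ is general, the assertion about the fibres follows.

Assume now that $f$ divides $f'$, so that $\xi$ is tangent to $D\cap U$.
A general fibre of $\psi$ is smooth, and $\xi$ spans its tangent spaces.
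Hence $D\cap U$ does not dominate $\C^2$. Its image lies in a curve given
by an irreducible form $\phi(x,y,z)$ with $x\nmid\phi$. By the previous
paragraph, the preimage of this curve in $U$ is irreducible and reduced.
So, up to a scalar, $\phi=x^if$ in $R$ for some $i\geqslant0$. Here
$i=0$, because $F(0,y,z,t,w)$ involves $w$ and cannot divide
$\phi(0,y,z)$. This contradicts Lemma~\ref{lemma:large-n}.
\end{proof}

So $f'$ defines a divisor $D'$, and $D\cdot D'$ is an effective one-cycle
of anticanonical degree $n(n+a_1+a_2)(-K_X^3)$.

\begin{lemma}
\label{lemma:polar}
We have $\mult_p(\hat D\cdot\hat D')>4n(n-1)$.
\end{lemma}

\begin{proof}
There is a divisor $E$ over $Y$ whose centre contains $p$ such that
$\nu(f)>nA$, where $\nu=\mathrm{ord}_E$ and $A$ is the log discrepancy of
$E$. In local coordinates $\zeta_1,\ldots,\zeta_4$ at $p$ we have
$$
\frac{\partial f}{\partial\zeta_1}\,
\mathrm{d}\zeta_1\wedge\cdots\wedge\mathrm{d}\zeta_4
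=f\cdot\frac{\mathrm{d}f}{f}\wedge\mathrm{d}\zeta_2\wedge
\mathrm{d}\zeta_3\wedge\mathrm{d}\zeta_4 .
$$
Along $E$, the left side has order $\nu(\partial f/\partial\zeta_1)+A-1$,
and the right side has order at least $\nu(f)-1$. The same holds for the
other partial derivatives, so
$$
\nu(f')\geqslant\nu(f)-A>(n-1)A .
$$
Therefore the ideal $\mathfrak{a}=(f^{n-1},(f')^n)$ has log canonical
threshold less than $1/(n(n-1))$ at $p$. By (iii), so does its
restriction to a general smooth surface through $p$. The Samuel
multiplicity of this restriction is
$n(n-1)\,\mult_p(\hat D\cdot\hat D')$, and it exceeds $4n^2(n-1)^2$ by
(vii).
\end{proof}

For a curve $Z\subset X$ put $\deg Z=-K_X\cdot Z$. The fraction
$(n-1)/(n+a_1+a_2)$ increases with $n$, and $n\geqslant a_4$. So by
Lemma~\ref{lemma:polar} some irreducible component $Z$ of $D\cdot D'$
satisfies
\begin{equation}
\label{equation:ratio}
\rho:=\frac{\mult_p\hat Z}{\deg Z}\ >\
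\kappa:=\frac{4(a_4-1)}{(d-a_3)(-K_X^3)} .
\end{equation}
We fix this curve $Z$, and bound $\rho$ from above.

\begin{lemma}
\label{lemma:bezout}
If $x_i(P)\ne0$ and the function $x_l^{a_i}/x_i^{a_l}$ is not constant on
$Z$, then $\rho\leqslant a_ia_l$.
\end{lemma}

\begin{proof}
This function is a ratio of two forms of degree $a_ia_l$, so its degree
on $Z$ is at most $a_ia_l\deg Z$. We may assume that $x_i(p)=1$. The
curve $\tilde Z=\hat Z\cap\{x_i=1\}$ has degree $a_i$ over $Z$, and our
function pulls back to $x_l^{a_i}$. Hence $x_l$ is non-constant on each
component of $\tilde Z$, and its degree on $\tilde Z$ is at most
$a_ia_l\deg Z$. This degree is an upper bound for
$\mult_p\tilde Z=\mult_p\hat Z$.
\end{proof}

Let $\Gamma\subset X$ be the curve $x=y=0$.

\begin{corollary}
\label{corollary:ratio}
If $\pi$ contracts $Z$, then $X$ is of type \textup{(II)},
$\pi(Z)\in\Sigma$ and $\rho=a_4$. If it does not, then
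$\rho\leqslant a_2a_3$, and even $\rho\leqslant a_1a_3$ when
$Z\not\subset\Gamma$.
\end{corollary}

\begin{proof}
The map $\pi$ is finite in types (I) and (III). In type (II), a
contracted curve is the fibre over a point of $\Sigma$. By
Lemma~\ref{lemma:transversal}, the cone over it is, away from the
$w$-axis, the product of a free $\C^*$-orbit and the $w$-line. So
$\hat Z$ is smooth at $p$, and the surface $w=0$ has intersection number
$1$ with $Z$. This gives $\rho=a_4$.

Otherwise choose $i\leqslant3$ with $x_i(P)\ne0$.
Lemma~\ref{lemma:bezout} applies for some $l\leqslant3$ with $l\ne i$. If
$P\notin\Gamma$, we can take $i\leqslant1$. If $P\in\Gamma$ and
$Z\not\subset\Gamma$, we can take $l\leqslant1$, because one of $x,y$
vanishes at $P$ but not on all of $Z$.
\end{proof}

\begin{lemma}
\label{lemma:table}
We have $\gimel\in\{7,8,9\}$. If $\gimel\ne8$, then $Z\not\subset\Gamma$.
\end{lemma}

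\begin{proof}
In type (II) with $\gimel\ne8$ we have
$a_4=a+b\leqslant a_2+a_3\leqslant a_2a_3$. So for $\gimel\ne8$
Corollary~\ref{corollary:ratio} gives $a_2a_3>\kappa$, that is,
\begin{equation}
\label{equation:numerical}
d(d-a_3)>4a_1a_4(a_4-1).
\end{equation}
This inequality holds for $\gimel=8$ too. It fails in type (I), because
$a_3\geqslant2$. It also fails when $a_1\geqslant3$, because then
$d\leqslant a_1a_4$ and $d-a_3\leqslant3a_4\leqslant4(a_4-1)$. Among the
other $28$ families, it fails for
$$
\gimel\in\{18,23,24,25,27,32,33,38,43,44,46,48,56,65\},
$$
and we are left with the following ones.
$$
\begin{array}{c|c|c|c|l}
\gimel&(a_1,a_2,a_3,a_4)&-K_X^3&\kappa&\text{a form of degree }d\\
\hline
7&(1,2,2,3)&2/3&2&w^2z+t^4+z^4\\
8&(1,1,3,4)&3/4&8/3&w^2z+t^3+z^9\\
9&(1,2,3,3)&1/2&8/3&w^2t+wz^3+t^3\\
12&(1,2,3,4)&5/12&144/35&w^2z+wt^2+z^5\\
13&(1,2,3,5)&11/30&60/11&wt^2+wz^3+t^3z\\
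16&(1,2,4,5)&3/10&20/3&w^2z+t^3+z^6\\
17&(1,3,4,4)&1/4&6&w^2t+t^3+z^4\\
19&(2,3,3,4)&1/6&8&w^3+t^4+z^4\\
20&(1,3,4,5)&13/60&320/39&w^2z+wt^2+tz^3\\
26&(1,3,5,6)&1/6&12&w^2z+t^3+z^5\\
31&(1,4,5,6)&2/15&150/11&w^2z+wt^2+z^4\\
36&(1,4,6,7)&3/28&56/3&w^2z+t^3+tz^3\\
47&(1,5,7,8)&3/40&80/3&w^2z+t^3\\
54&(1,6,8,9)&1/18&36&w^2z+t^3+z^4
\end{array}
$$
Put $\mu=2$ for $\gimel\in\{13,47\}$, and $\mu=1$ otherwise. Each form in
the last column is irreducible and has multiplicity at most $\mu$ at all
points of $\C^3\setminus0$. Both properties are open.

Let $\gimel\ne8$. Then $a_1<a_2$, so $\Gamma$ does not depend on the
choice of coordinates, and its equation $F(0,0,z,t,w)$ has these two
properties. If $Z\subset\Gamma$, then $Z=\Gamma$ and
$\rho\leqslant\mu/(-a_1K_X^3)\leqslant\kappa$, contrary to
\eqref{equation:ratio}. So $Z\not\subset\Gamma$, and
Corollary~\ref{corollary:ratio} gives $\max\{a_1a_3,a_4\}>\kappa$. By the
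table, this forces $\gimel\in\{7,9\}$.
\end{proof}

\begin{lemma}
\label{lemma:three}
We have $\gimel\notin\{7,8,9\}$.
\end{lemma}

\begin{proof}
This is done in Section~\ref{section:three}.
\end{proof}

Lemmas~\ref{lemma:table} and \ref{lemma:three} contradict each other, and
Theorem~\ref{theorem:main} follows.

\section{Anticanonical surfaces.}
\label{section:anticanonical}

Here we establish Lemma~\ref{lemma:n-one}. Let $\Lambda$ be the
projective space of forms of degree $1$, and put $k=\dim\Lambda$. Then
$k\leqslant2$, since $a_3\geqslant2$. For $\ell\in\Lambda$, the
hyperplane $H^\ell=\{\ell=0\}\subset\C^5$ has coordinates of weights
$a_1,\ldots,a_4$, namely $k$ forms of degree $1$ and the variables of
greater weight. As $F$ varies, its restriction $F^\ell$ to $H^\ell$ runs
through all forms of degree $d$.

Call a pair $(F,\ell)$ \emph{good} if $(H^\ell,\{F^\ell=0\})$ is log
canonical. This is an open condition by (iv). It holds when $F^\ell$ is
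the product of the four coordinates, which does have degree $d$.

Assume that $n=1$, so that $f=\ell\in\Lambda$. Applying (iii) twice to
$(\C^5,Y+H^\ell)$, we see that $(H^\ell,\{F^\ell=0\})$ is not log
canonical at $p$. If $k=0$, this already contradicts the generality of
$F$. So let $k\geqslant1$, and let $\Pi\subset\C^5$ be the subspace where
all variables of weight $1$ vanish.

Assume first that $p\notin\Pi$. Then $P$ lies in a chart $\C^3$ of the
weighted hyperplane $\ell=0$ in which a coordinate of weight $1$ equals
$1$. Since $d\geqslant2a_4$, the $2$-jet of $F^\ell$ at $P$ takes all
values as $F$ varies. So it takes $1+3+3=7$ conditions for $F^\ell=0$ to
be singular at $P$ with Hessian of rank at most $1$. The pairs $(\ell,P)$
depend on only $k+3\leqslant5$ parameters. Hence for general $F$ the
surface $F^\ell=0$ is smooth at $P$ or has a plane section with a node at
$P$. By (iii), it is a log canonical boundary at $P$, which is a
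contradiction.

Thus $p\in\Pi$. The hypersurface $F^\ell=0$ is singular at $p$, and
therefore so is the hypersurface $F|_\Pi=0$. But $F|_\Pi\ne0$ is a
general linear combination of monomials. By Bertini's theorem, $p$ is not
in the open torus orbit of $\Pi$. So $p$ lies in a torus orbit
$\Theta\subset\Pi\setminus0$ on which at least two of the four
coordinates of $H^\ell$ vanish. There are finitely many such orbits.

Let $I$ be the set of all pairs $(F,\ell)$ such that $F^\ell=0$ is
singular at some point of $\Theta$. It is irreducible, being the image of
a vector bundle over the homogeneous space $\Lambda\times\Theta$. It
contains a good pair, because the product of the four coordinates is
singular along $\Theta$. Hence the pairs in $I$ that are not good form a
set of dimension less than $\dim I$. To see that this set does not
dominate the space of forms $F$, it suffices to show that a general $F$
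occurs in only finitely many pairs from $I$.

If $k=1$, this holds because a general member of the pencil $|-K_X|$ is a
general K3 surface from Reid's list, and so is quasismooth. If $k=2$,
then $X$ has finitely many points with $x=y=z=0$. Each of them accounts
for at most one $\ell$, since $H^\ell$ must be the tangent space of $Y$
there. This proves Lemma~\ref{lemma:n-one}.

\section{The centre of projection.}
\label{section:centre}

Here $X$ is of type (II), so that $F=w^2s+wg+h$ and $d>2r$.

\begin{proof}[Proof of Lemma~\ref{lemma:transversal}]
By \eqref{equation:divides}, the set $\Sigma$ contains neither $(0:1:0)$
nor $(0:0:1)$, so it consists of smooth points. For the same reason
$\bar h$ contains $u^{d/a}$ or $u^{(d-r)/a}uv$, so $x\nmid\bar h$. In the
chart $x=1$ both linear systems contain $1,u,v$. By Bertini's theorem,
$\bar h$ is irreducible, and the two curves are smooth and transversal in
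this chart. If $x\nmid\bar g$, then by generality they do not meet on the
curve $x=0$.

Let $x$ divide $\bar g$. Then neither $a$ nor $b$ divides $d-r$. So
$a,b\geqslant2$, and $ab$ divides $d$ by \eqref{equation:divides}. Choose
$i$ with $0<i<b$ and $ia\equiv-1\pmod b$. Then $d-1=ia+lb$ with $l>0$,
so $\bar g$ contains the monomial $xu^{i-1}v^{l-1}$. Hence the curve
$\bar g=0$ is reduced. Since $\bar h$ now moves in a system without base
points, the two curves are transversal everywhere.

In both cases B\'ezout's theorem gives the number of points of $\Sigma$.
\end{proof}

We turn to Lemma~\ref{lemma:centre}, and assume that $P=O$. Write
$g=\bar g+sg_1$ and $h=\bar h+sh_1$, and put $s'=ws+g$. The equation
$F=0$ gives the following relations in $R$:
\begin{equation}
\label{equation:relations}
ws=s'-g,\qquad ws'=-h,\qquad
\bar gs'-\bar hs=(s')^2-g_1ss'+h_1s^2 .
\end{equation}

On the slice $w=1$ we have $s(1+g_1+h_1)=-\bar g-\bar h$ and $s'=-h$. So
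$x,u,v$ are local coordinates at the origin, and we give them weights
$1,a,b$. The parts of lowest weight of $s$ and $s'$ are $-\bar g$ and
$-\bar h$, respectively. For both $s$ and $s'$, this lowest weight
exceeds the degree by $r$.

Let $\bar f\in S=\C[x,u,v]$ be the part of lowest weight of $f$. By (iv),
\begin{equation}
\label{equation:initial}
\text{the pair $\big(\C^3,\tfrac1n\{\bar f=0\}\big)$ is not log
canonical.}
\end{equation}
It follows that $s\nmid f$. Indeed, otherwise $n=a_j$ and $\bar f$ is
proportional to $\bar g$. But $\bar g$ is a general form of the same
degree as $x^{a_j}uv$, so (iv) contradicts \eqref{equation:initial}.

\begin{lemma}
\label{lemma:initial}
There is an integer $k>0$ such that $\bar f$ has weight $n+kr$, lies in
the ideal $(\bar g,\bar h)^k$, and
\begin{equation}
\label{equation:k}
n\geqslant k(d-r).
\end{equation}
\end{lemma}

\begin{proof}
The first two relations \eqref{equation:relations} lower the power of $w$
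in any monomial divisible by $ws$ or $ws'$. So $f$ is a finite sum
$\sum_{e\geqslant k}f_e$ of terms of degree $n$, where $f_e\in Sw^{-e}$
for $e\leqslant0$, and for $e>0$ the term $f_e$ is a homogeneous
polynomial of degree $e$ in $s,s'$ with coefficients in $S$. Necessarily
$k\leqslant n$. Choose such an expression with $k$ as large as possible.

On the slice, all terms of $f_e$ have weight at least $n+er$. Its part
$\bar f_e$ of weight $n+er$ is obtained by substituting $w=1$,
$s=-\bar g$, $s'=-\bar h$. We claim that $\bar f_k\ne0$. This is clear
for $k\leqslant0$. If $k>0$ and $\bar f_k=0$, then $f_k$ is divisible by
$\bar gs'-\bar hs$ in the polynomial ring $S[s,s']$, because $\bar g$ and
$\bar h$ are coprime. The third relation \eqref{equation:relations} then
allows us to increase $k$, which is impossible.

So $\bar f=\bar f_k$ has weight $n+kr$. By (ii) and
\eqref{equation:initial} we have $k>0$, and hence
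$\bar f\in(\bar g,\bar h)^k$. Since $s\nmid f$, some $f_e$ with
$e\geqslant k$ has a non-zero coefficient at $(s')^e$. As $s'$ has degree
$d-r$, we get \eqref{equation:k}.
\end{proof}

By \eqref{equation:k}, the weight of $\bar f$ is less than $2n$, and so
is its ordinary degree. By Lemma~\ref{lemma:degree} and
\eqref{equation:initial}, some irreducible factor $\ell$ of $\bar f$ has
multiplicity $m>n$. Its weight must be $1$. Write
$\bar f=\ell^m\bar h^i\phi$, where $\phi$ is not divisible by $\bar h$,
and let $\delta$ be the weight of $\phi$. Then
$$
\delta=n+kr-m-id<(k-i)r .
$$
In particular, $i<k$.

The curve $\ell=0$ meets the curve $\bar h=0$ in at most $d/(ab)$ smooth
points of $\PP(1,a,b)$. So at least $d(d-r-1)/(ab)\geqslant dr/(ab)$
points of $\Sigma$ lie outside $\ell=0$. At each of them $\bar f$ has
multiplicity at least $k$, so $\phi$ has multiplicity at least $k-i$.
Intersecting $\phi=0$ with $\bar h=0$, we obtain
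$$
\frac{\delta d}{ab}\geqslant(k-i)\frac{dr}{ab},
$$
which contradicts the previous inequality. This proves
Lemma~\ref{lemma:centre}.

\section{Three remaining families.}
\label{section:three}

Here we establish Lemma~\ref{lemma:three}. Assume that
$\gimel\in\{7,8,9\}$, and let $Z$ be the curve from
\eqref{equation:ratio}. In these families $a_1=1$ and $d-a_3=6$. We no
longer keep $F$ in the normal form (II).

\begin{lemma}
\label{lemma:line}
There are coordinates in which $x(P)\ne0$ and $Z=\{y=z=t=0\}$.
\end{lemma}

\begin{proof}
Let $\gimel=7$. Then $a_1a_3=\kappa$ and $Z\not\subset\Gamma$. By
Corollary~\ref{corollary:ratio}, the curve $Z$ is the fibre of $\pi$ over
a point of $\Sigma$. This is a smooth point of $\PP(1,1,2)$, so some
variable of weight $1$ does not vanish at it, and the assertion follows.

Let $\gimel\in\{8,9\}$. Then $a_3=3$ and $\kappa=8/3$, and $F(0,0,0,t,w)$
is a product of three irreducible forms of degree $3$. By
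Lemma~\ref{lemma:centre}, one of $x,y,z$ is non-zero at $P$. Since
$a_1a_2<\kappa$, Lemma~\ref{lemma:bezout} shows that $(x:y:z)$ is
constant on $Z$. We can move this point to $(1:0:0)$; for $\gimel=9$ this
uses $Z\not\subset\Gamma$.

Now $Z=\{y=z=G=0\}$ for an irreducible factor $G$ of $F(x,0,0,t,w)$.
Since $G(0,t,w)$ divides $F(0,0,0,t,w)$, the degree of $G$ is $3e$ with
$e\in\{1,2,3\}$, and $\deg Z=e/a_4$. The plane curve $G(1,t,w)=0$ is
irreducible of ordinary degree at most $e$. If $e\geqslant2$, its
multiplicity at $P$ is at most $e-1$, which gives
$\rho\leqslant a_4(e-1)/e\leqslant8/3$. So $e=1$, and we can take $G$ as
the coordinate $t$.
\end{proof}

The curves that can be written as $y=z=t=0$ in some coordinates form one
orbit under coordinate changes. Its dimension is $3$ for
$\gimel\in\{7,8\}$ and $4$ for $\gimel=9$. This is also the number of
monomials of degree $d$ in $x,w$, that is, the number of conditions for
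$F$ to vanish on such a curve. So the pairs $(F,Z)$ with $F|_Z=0$ form an
irreducible variety of the same dimension as the space of all $F$, and no
proper closed subset of it dominates that space. As $X$ is general, we
may therefore treat $F$ as a general form of degree $d$ in the ideal
$(y,z,t)$.

Let $T\subset X$ be the surface $y=0$. Its equation is
$$
zG_1(x,z,t,w)+tG_2(x,t,w)=0,
$$
where $G_1$ and $G_2$ are general forms, and $G_2$ has degree $6$. We
claim that $T$ is quasismooth. Along $x=0$ this follows from the first
three rows of the table. In the chart $x=1$ it follows from Bertini's
theorem outside $Z$, and along $Z$ from the fact that $G_1$ and $G_2$
restrict to polynomials in $w$ without common roots.

The form $z$ cuts out $Z+C$ on $T$, where $C=\{y=z=G_2=0\}$. The curve
$C$ is irreducible and reduced, because $G_2$ specializes to
$t^{6/a_3}+wx^{6-a_4}$. The roots of $G_2(1,0,w)$ are simple, so $Z+C$
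has at worst a node at $P$. By quasismoothness, $G_1$ and $G_2$ have no
common zero on $Z$, so near $Z$ the curve $C$ is cut out on $T$ by $G_2$
alone. Thus on $T$ we have
$$
\deg Z=\frac1{a_4},\qquad \deg C=\frac6{a_3a_4},\qquad
Z\cdot C=\frac6{a_4},\qquad Z^2=\frac{a_2-6}{a_4}.
$$

Since $n\geqslant2$, we have $D\ne T$. The divisors $\frac1nD|_T$ and
$\frac1{a_2}(Z+C)$ are both numerically equivalent to $-K_X|_T$. The
first is not a log canonical boundary at $P$ by (iii), while the second
is. Subtract from the first the largest multiple of the second that
leaves it effective, and rescale. By (i), we obtain an effective
$\mathbb{Q}$-divisor $\Omega\equiv-K_X|_T$ such that $(T,\Omega)$ is not
log canonical at $P$ and the support of $\Omega$ omits $Z$ or $C$.

Write $\Omega=mZ+\Delta$, where $Z$ is not in the support of $\Delta$. If
$m>0$, then $C$ is not in it either, so $mZ\cdot C\leqslant\deg C$. In
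any case $m\leqslant1/a_3$. Hence $(T,Z+\Delta)$ is not log canonical at
$P$, and (iii) gives
$$
1<\Delta\cdot Z=\frac{1+m(6-a_2)}{a_4}
\leqslant\frac{a_3+6-a_2}{a_3a_4}.
$$
The right side equals $1$, $2/3$, $7/9$ for $\gimel=7,8,9$, respectively.
This contradiction proves Lemma~\ref{lemma:three}.

\end{document}
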